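\documentclass[10pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\DM}{F}
\DeclareMathOperator{\FL}{L}
\DeclareMathOperator{\M}{S}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\innp}[1]{\left\langle #1 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}

\begin{document}

\title{\textbf{A short proof of the growth characterization \\ of linear hyperbolic groups}}
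\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bou-Rabee and McReynolds showed that a hyperbolic group is linear exactly when its residual finiteness growth, measured with finite general linear groups or with finite simple groups, is polynomially bounded. We give a short proof, which evaluates one word in the common kernel of all representations of a fixed dimension.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group with a finite generating set $X=X^{-1}$ and word length $\norm{\cdot}_X$. A homomorphism $\varphi$ \textbf{detects} $\gamma\in\Gamma$ if $\varphi(\gamma)\ne1$. Residual finiteness growth, introduced by Bou-Rabee \cite{B10}, records how large a finite group is needed to detect a given element. This note concerns two versions of it with restricted targets. For $\gamma\ne1$, let $\FL_\Gamma(\gamma)$ be the least order of a group $\GL(n,\F_q)$, with $n$ and $q$ arbitrary, that receives a homomorphism detecting $\gamma$. Let $\M_\Gamma(\gamma)$ be the least order of a finite simple group that receives one. Surjectivity is not required, and the value is $\infty$ if there is no such homomorphism. Put
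\[ \DM_{\Gamma,\FL}(m)=\max_{0<\norm{\gamma}_X\le m}\FL_\Gamma(\gamma),\qquad \DM_{\Gamma,\M}(m)=\max_{0<\norm{\gamma}_X\le m}\M_\Gamma(\gamma). \]
The notation $f(m)\preceq m^D$ means that $f(m)\le Cm^D$ for some constant $C$ and all $m\in\N$. Our aim is a simpler proof of the following theorem of Bou-Rabee and McReynolds \cite[Thm 1.1]{BM16}.

\begin{theorem}\label{T:Main}
For a hyperbolic group $\Gamma$, these three conditions are equivalent:
\begin{itemize}
\item[(a)] $\DM_{\Gamma,\FL}(m)\preceq m^D$ for some $D\in\N$.
\item[(b)] $\DM_{\Gamma,\M}(m)\preceq m^{D'}$ for some $D'\in\N$.
\item[(c)] $\Gamma$ embeds in $\GL(n,\K)$ for some $n\in\N$ and some field $\K$.
\end{itemize}
\end{theorem}

The implications (c)~$\Rightarrow$~(a)~$\Rightarrow$~(b) hold for all finitely generated groups. For (b)~$\Rightarrow$~(c), consider the elements of $\Gamma$ that no $n$--dimensional representation detects. They form a subgroup $N_n(\Gamma)$, and (b) forces this subgroup to contain no free group $F_2$ of rank two once $n$ is large. On the other hand, $N_n(\Gamma)$ is the intersection of finitely many kernels of representations. In a non-elementary hyperbolic group such an intersection contains $F_2$ unless one of the kernels is finite, and a finite kernel is easily removed.

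The proof in \cite{BM16} passes to a torsion-free subgroup of finite index and uses its uniform malabelian property to bound the lengths of least common multiples. It then takes an ultraproduct and transfers the growth conditions back to $\Gamma$. Its input from finite group theory is a tabulation of maximal element orders and minimal representation degrees. Koberda and Pengitore \cite{KP25} have extended that method, with the same tools, to automorphism groups. None of those steps is needed here. We take a free subgroup \emph{inside} $N_n(\Gamma)$, and the lengths of its generators turn out not to matter, so no uniformity is required. The tables give way to the order of a Sylow subgroup and the Cayley--Hamilton theorem. Beyond textbook algebra and Chebyshev's bound for primes, we quote two results: the classification of finite simple groups, which \cite{BM16} also uses, and the Tits alternative for hyperbolic groups.

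Several ingredients come from earlier work. The idea of using a short commutator to force an element of large order, and then bounding the rank of the target, is from \cite{BM16}, where Larsen's work \cite{L01} is named as a close relative. Lemma \ref{L:Simple} is the half of \cite[Lem 2.3]{BM16} that concerns simple groups, weakened and given a direct proof. The word in Lemma \ref{L:Word} is the iterated commutator of Hadad \cite{Had11} and of \cite{BM11}; see also \cite[Lem 10]{KM11}. Evaluating laws to bound residual finiteness growth from below is a standard device \cite[\S8]{Bra21}, as is the representation ring in Lemma \ref{L:Noether} (see \cite{LM85}). Proposition \ref{P:Linear} is the effective form of Mal'cev's specialization argument \cite{Mal40} obtained in \cite{BM15}. All of these statements are proved below.

\section{Finite Groups}

We need two facts about finite simple groups. The first is used for (b)~$\Rightarrow$~(c) and the second for (a)~$\Rightarrow$~(b).

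\subsection{Elements of large order}

By the classification (see \cite[\S5.1]{KL90}), all but finitely many finite simple groups are cyclic of prime order, alternating, classical, or exceptional of Lie type. An exceptional group, twisted or not, is by construction a group of automorphisms of a Lie algebra of dimension at most $248$ over a finite field \cite[Ch 4 and 13]{Car72}. The classical groups are
\[ \PSL(r,q),\quad \PSU(r,\sqrt q),\quad \PSp(r,q),\quad \mathrm{P}\Omega(r,q)\ (r\text{ odd}),\quad \mathrm{P}\Omega^{\pm}(r,q)\ (r\text{ even}). \]
Each lies in $\PGL(r,\F_q)$. Their Sylow subgroups in the defining characteristic have order $q^e$, where $4e$ equals $2r(r-1)$, $r(r-1)$, $r^2$, $(r-1)^2$, and $r(r-2)$, respectively \cite[Table 5.1.A]{KL90}. Hence every classical group $G$ satisfies
\begin{equation}\label{E:Classical}
G\le\PGL(r,\F_q),\qquad \abs{G}\ge q^{r(r-2)/4}.
\end{equation}

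\begin{lemma}\label{L:Simple}
For each $d\in\N$ there is $n(d)\in\N$ with the following property. If a finite simple group $G$ has an element $g$ with $\abs{G}\le\ord(g)^d$, then $G$ embeds in $\GL(n(d),\K)$ for some field $\K$.
\end{lemma}

\begin{proof}
Finite groups are linear, so we may disregard finitely many $G$. Cyclic groups have faithful representations of dimension $1$, and exceptional groups have faithful representations of dimension at most $248$.

If $G=\Alt(r)$, then $\ord(g)$ is at most the product of the cycle lengths of $g$, which is at most $2^r$. Thus $r!/2\le2^{rd}$, and this holds for only finitely many $r$.

If $G$ is as in \eqref{E:Classical}, lift $g$ to a matrix $B\in\GL(r,\F_q)$. The powers of $B$ lie in $\F_q[B]$, which has at most $q^r$ elements by the Cayley--Hamilton theorem. So $q^{r(r-2)/4}\le\abs{G}\le q^{rd}$, and $r\le4d+2$. Conjugation on $r\times r$ matrices is a faithful representation of $G$ of dimension $r^2\le(4d+2)^2$.
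\end{proof}

\subsection{From general linear groups to simple groups}

\begin{lemma}\label{L:Embed}
Every non-trivial group $H=\GL(n,\F_q)$ embeds in a finite simple group of order at most $\abs{H}^{18}$.
\end{lemma}

\begin{proof}
The map $g\mapsto\diag(g,\det(g)^{-1},1)$ embeds $H$ in $\SL(n+2,\F_q)$, and its image contains no scalar matrix except the identity. So $H$ embeds in $\PSL(n+2,q)$, which is simple because $n+2\ge3$ and has order at most $q^{9n^2}$. Since $(n,q)\ne(1,2)$, each factor of $\abs{H}=\prod_{i=0}^{n-1}(q^n-q^i)$ is at least $q^{n-1}(q-1)\ge q^{n/2}$. Hence $\abs{H}\ge q^{n^2/2}$.
\end{proof}

\section{Infinite Groups}

Throughout this section $\Gamma$ is finitely generated. The central step is Proposition \ref{P:NoFree}. Hyperbolicity enters only in Lemma \ref{L:Hyp}.

\subsection{The common kernel}

Let $N_n(\Gamma)$ be the intersection of the kernels of all homomorphisms $\Gamma\to\GL(n,\K)$, where $\K$ ranges over all fields.

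\begin{lemma}\label{L:Word}
For $j=2^k$, the free group on $x,y$ contains a word $w_j\ne1$ of length at most $3j^3$ such that $w_j(g,h)=1$ whenever $g,h$ are elements of a group and $\ord(g)\le j$.
\end{lemma}

\begin{proof}
The words $y^ix^iy^{-i}$, for $1\le i\le j$, have length at most $3j$ and freely generate a free subgroup. Split this list into pairs and replace each pair by its commutator. The new list again freely generates a free subgroup, because its members are non-trivial elements of distinct factors in a free product of free groups. The maximal length is multiplied by at most $4$. After $k$ rounds a single word $w_j\ne1$ remains, of length at most $4^k\cdot3j=3j^3$. If $\ord(g)=i\le j$, then $h^ig^ih^{-i}=1$, and every commutator built from this entry is trivial too.
\end{proof}

\begin{proposition}\label{P:NoFree}
If $\DM_{\Gamma,\M}(m)\preceq m^D$ and $n=n(3D+1)$ is given by Lemma \ref{L:Simple}, then $N_n(\Gamma)$ does not contain $F_2$.
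\end{proposition}

\begin{proof}
Fix $C$ with $\DM_{\Gamma,\M}(m)\le Cm^D$ for all $m$. Suppose that $a,b\in N_n(\Gamma)$ freely generate a free group, and let $\ell=\max(\norm{a}_X,\norm{b}_X)$. Choose a power of two $j\ge C(3\ell)^D$. Then $\gamma=w_j(a,b)$ is a non-trivial element of $N_n(\Gamma)$ of length at most $3\ell j^3$. So it is detected by a homomorphism $\varphi\colon\Gamma\to G$ to a finite simple group with
\[ \abs{G}\le C(3\ell j^3)^D\le j^{3D+1}. \]
As $w_j(\varphi(a),\varphi(b))\ne1$, the order of $\varphi(a)$ exceeds $j$. By Lemma \ref{L:Simple}, $G$ embeds in $\GL(n,\K)$ for some field $\K$. Thus an $n$--dimensional representation detects $\gamma$, contrary to $\gamma\in N_n(\Gamma)$.
\end{proof}

\begin{lemma}\label{L:Noether}
For each $n$, there are finitely many fields $\K_i$ and representations $\rho_i\colon\Gamma\to\GL(n,\K_i)$ such that $N_n(\Gamma)=\bigcap_i\ker\rho_i$.
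\end{lemma}

\begin{proof}
For each $x\in X$, take an $n\times n$ matrix $M_x$ of indeterminates. Let $R$ be the commutative ring generated by these indeterminates, subject to $M_{x_1}\cdots M_{x_\ell}=\mathrm{I}_n$ whenever $x_1\cdots x_\ell=1$ in $\Gamma$. Then $x\mapsto M_x$ defines a homomorphism $\rho\colon\Gamma\to\GL(n,R)$, and every representation $\sigma\colon\Gamma\to\GL(n,\K)$ is obtained from $\rho$ by a ring homomorphism $R\to\K$.

Being finitely generated, $R$ is Noetherian, so it has finitely many minimal primes $P_i$. Let $\K_i$ be the fraction field of $R/P_i$, and let $\rho_i$ be the reduction of $\rho$ modulo $P_i$. The kernel of any homomorphism $R\to\K$ is prime and hence contains some $P_i$. Therefore every $\ker\sigma$ contains some $\ker\rho_i$.
\end{proof}

\subsection{Hyperbolic groups}

We use Gromov's Tits alternative (\cite{Gro87}; see \cite[Ch 8, Thm 37]{GH90}): \emph{every subgroup of a hyperbolic group is virtually cyclic or contains $F_2$.} Here finite groups count as virtually cyclic. In particular, a hyperbolic group does not contain $\Z^2$, and each of its infinite subgroups has an element of infinite order.

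\begin{lemma}\label{L:Hyp}
If $\Gamma$ is hyperbolic and not virtually cyclic, then any intersection of finitely many infinite normal subgroups of $\Gamma$ contains $F_2$.
\end{lemma}

\begin{proof}
The group $\Gamma$ itself contains $F_2$. By induction, it suffices to show that if $M,N\lhd\Gamma$, with $M$ containing a subgroup $F\cong F_2$ and $N$ infinite, then $E=M\cap N$ contains $F_2$. Suppose not, so that $E$ is virtually cyclic.

We first find an element $z$ of infinite order with finitely many $F$--conjugates. If $E$ is finite, take any $z\in N$ of infinite order. Its $F$--conjugates lie in $zE$, since $[N,M]\le E$. If $E$ is infinite, let $z$ generate a finite index subgroup of $E$. The conjugates of $\innp{z}$ are among the finitely many subgroups of $E$ of that index, and each has just two generators.

Now $z$ centralizes a finite index subgroup $F'$ of $F$. The group $F'$ is free and non-abelian, so its central subgroup $F'\cap\innp{z}$ is trivial. Hence $\Gamma$ contains $F'\times\innp{z}$ and therefore $\Z^2$, a contradiction.
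\end{proof}

\subsection{Linear groups}

\begin{proposition}\label{P:Linear}
If $\Gamma\le\GL(n,\K)$, then $\DM_{\Gamma,\FL}(m)\preceq m^D$ for some $D\in\N$.
\end{proposition}

\begin{proof}
The entries of the elements of $X$ generate a finite extension of the fraction field of a ring $A=\Z[t_1,\dots,t_s]$ or $A=\F_p[t_1,\dots,t_s]$, where $s\ge0$. Restricting scalars, which may enlarge $n$, we can assume that $\K$ is the fraction field of $A$. Choose $h\in A-\{0\}$ such that $hx$ has entries in $A$ for all $x\in X$. Then $\Gamma\le\GL(n,A[1/h])$.

Let $\gamma=x_1\cdots x_\ell\ne1$ with $x_i\in X$ and $\ell\le m$, and let $f\in hA$ be a non-zero entry of
\[ h^{\ell+1}(\gamma-\mathrm{I}_n)=h\bigl((hx_1)\cdots(hx_\ell)-h^\ell\,\mathrm{I}_n\bigr). \]
There is $c\in\N$, independent of $\gamma$ and $m$, such that $\deg f\le cm$ and, in characteristic zero, the coefficients of $f$ have absolute value at most $2^{cm}$. The latter bound holds because the sum of the absolute values of the coefficients is a submultiplicative norm on $A$.

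In characteristic zero, a non-zero coefficient of $f$ has at most $cm$ prime divisors, so $f$ is non-zero modulo some $p$ among the first $cm+1$ primes. The $k$th prime is $O(k^2)$ by Chebyshev's bound, so $p=O(m^2)$. In positive characteristic, let $p$ be the characteristic. In both cases, let $q$ be the least power of $p$ that exceeds $cm$. Then $q\le pcm=O(m^3)$.

A non-zero polynomial of degree less than $q$ does not vanish on all of $\F_q^s$, so some ring homomorphism $A\to\F_q$ does not kill $f$. As $h$ divides $f$, it extends to $A[1/h]$, and the resulting homomorphism $\Gamma\to\GL(n,\F_q)$ detects $\gamma$. Thus $\FL_\Gamma(\gamma)\le q^{n^2}=O(m^{3n^2})$.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Proposition \ref{P:Linear} gives (c)~$\Rightarrow$~(a). Lemma \ref{L:Embed} shows that $\M_\Gamma(\gamma)\le\FL_\Gamma(\gamma)^{18}$ for all $\gamma\ne1$, which gives (a)~$\Rightarrow$~(b).

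Assume (b). If $\Gamma$ is virtually cyclic, we obtain (c) by inducing a faithful one-dimensional complex representation from a cyclic subgroup of finite index. Otherwise, take $n$ from Proposition \ref{P:NoFree} and write $N_n(\Gamma)=\bigcap_i\ker\rho_i$ as in Lemma \ref{L:Noether}. This intersection does not contain $F_2$, so by Lemma \ref{L:Hyp} some $\rho_i\colon\Gamma\to\GL(n,\K_i)$ has finite kernel. By (b), each non-trivial element of this kernel is detected by a homomorphism to a finite group. Composing with the regular representation of that group, we detect the element by a representation over $\K_i$. The direct sum of $\rho_i$ and these finitely many representations is faithful.
\end{proof}

As in \cite{BM16}, the equivalence of (a) and (c) does not depend on the classification. Indeed, the simple groups supplied by Lemma \ref{L:Embed} are all of the form $\PSL(r,q)$, and for those Lemma \ref{L:Simple} was proved directly.

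The argument also recovers \cite[Cor 3.9]{BM16}, which states the same equivalence for a finitely generated, uniformly malabelian group $\Gamma$ with an element $a$ of infinite order. The hypothesis means that for all $\gamma,\eta\ne1$ there is a $\mu$ of uniformly bounded length with $[\mu^{-1}\gamma\mu,\eta]\ne1$. Assume (b), take $n$ as above, and suppose that $1\ne u\in N_n(\Gamma)$. Apply the pairing procedure of Lemma \ref{L:Word} to the list $u,a,a^2,\dots,a^{j-1}$, conjugating by a suitable $\mu$ to keep each commutator non-trivial. The result is a non-trivial element of $N_n(\Gamma)$ of length $O(j^3)$, and any homomorphism detecting it sends $a$ to an element of order at least $j$. For large $j$ this gives the same contradiction as in Proposition \ref{P:NoFree}, so $N_n(\Gamma)=1$. Any two non-trivial normal subgroups of $\Gamma$ share a non-trivial commutator, so one of the $\rho_i$ of Lemma \ref{L:Noether} is faithful.

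\end{document}
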